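\documentclass[aps,pre,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,mathrsfs}
\begin{document}

\title{Liquid-Liquid Transition without End Point in the 3D Many-Body Water Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of a coarse-grained model of bulk water with cooperative
hydrogen bonds have been interpreted as showing a liquid-liquid
transition that ends in a critical point, with a supercritical liquid at
lower pressure. Here we treat the model in the thermodynamic limit,
without approximations, and find a different phase diagram. For any
number $q\geq2$ of bonding states, including the simulated value $q=6$,
we prove that the low-density liquid has long-range orientational order
at low temperature, at every pressure at which hydrogen bonds are
favored. It cannot be reached from the high-temperature liquid without a
phase transition. The proof covers the version of the model in which the
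four bonding directions of each molecule fluctuate. For large $q$ we
prove that the transition is first order along the whole line, and we
obtain asymptotically exact expressions for the free energy, the
coexistence line and the volume jump. For every $q$, any volume jump is
exponentially small at low pressure, so the line can appear to end when
it is followed through the density. The order of the transition at $q=6$
remains open.
\end{abstract}

\maketitle

\section{Introduction}

Coarse-grained models are among the few ways to study liquid water at
equilibrium in the deeply supercooled region. This is where the
explanations of its anomalies differ. In one scenario, a first-order
liquid-liquid phase transition (LLPT) between a high-density liquid (HDL)
and a low-density liquid (LDL) ends in a liquid-liquid critical point
(LLCP) \cite{Poole}. In another, the response functions have maxima but
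no singularity \cite{Sastry}.

The cell model of Franzese, Stanley and coworkers relates these scenarios
to the cooperativity of the hydrogen bonds (HBs) \cite{FMS,Stokely}.
Finite-size scaling for a monolayer indicated an Ising LLCP
\cite{Bianco}. Coronas, Bianco, Zantop and Franzese extended the model to
three dimensions \cite{source}. They reported an LLCP at high pressure
and, at lower pressure, a supercritical region with a line of strong
maxima of the specific heat. Larger simulations of a later version
\cite{CVF} were interpreted in terms of an LLCP in the 3D Ising class
\cite{CF}. To our knowledge, all previous results on this transition are
numerical or of mean-field type.

The model is invariant under permutations of its $q$ bonding states. The
mean-field theory of Ref.~\cite{FMS} assumes that this symmetry breaks at
low temperature. The same work recalls Landau's rule \cite{Landau} that a
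transition line can end only between phases of equal symmetry. It is
therefore essential to know whether the symmetry does break. In three
dimensions this does not follow from the standard theory of ferromagnets.
Each molecule may bond to only four of its six neighbors, and the
fluctuating network of allowed bonds can split into one-dimensional tubes,
which do not order.

Here we show that entropy keeps the network connected. We deduce that the
symmetry breaks on every isobar on which HBs are favored, so that no
supercritical route leads from HDL to the cold LDL. For large $q$ we also
prove that the whole line is first order. This part follows the strategy
of Koteck\'y and Shlosman \cite{KS}, which has been applied to
unconstrained annealed dilution \cite{CKS}. The new ingredients are the
control of the four-bond constraint and estimates that are uniform in
pressure.

Section II defines the model and Section III collects our tools. Section
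IV states, proves and discusses the results, and Section V concludes. Two
estimates on the network are proved in Appendices A and B.

\section{The Many-Body Water Model}

We place $N=\ell^3$ molecules on a periodic cubic lattice, with $\ell$ a
multiple of 10, at temperature $T$ and pressure $P$. Molecule $i$ has six
arms $\sigma_{ij}\in\{1,\dots,q\}$, one facing each neighbor $j$. In the
liquid, stable or metastable, the Hamiltonian and the volume are
\cite{FMS,source}
\begin{equation}
\mathscr H\equiv U(V_0)-JN_{\rm HB}-J_\sigma N_{\rm coop},\qquad
V\equiv V_0+v_{\rm HB}N_{\rm HB}.
\end{equation}
Here $U$ is the van der Waals energy, $V_0$ is the volume without HBs,
the constants $J$, $J_\sigma$, $v_{\rm HB}$ are positive, and
\begin{equation}
N_{\rm HB}\equiv\sum_{\langle ij\rangle}\eta_{ij}\,
\delta_{\sigma_{ij}\sigma_{ji}},\qquad
N_{\rm coop}\equiv\sum_i\sum_{\langle kl\rangle_i}
\delta_{\sigma_{ik}\sigma_{il}} .
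\end{equation}
The last sum runs over the 15 pairs of arms of molecule $i$. A lattice
edge is \emph{allowed} if $\eta_{ij}=1$ and \emph{forbidden} if
$\eta_{ij}=0$. The partition function includes a sum over the set
$\Omega$ of \emph{networks} $\eta$ with exactly $z$ allowed edges at each
molecule.

We treat two cases. For $z=6$ all edges are allowed, which is the
Hamiltonian as written in Ref.~\cite{source}. For $z=4$ the limit of four
HBs per molecule, which Ref.~\cite{source} states in words, is enforced
as in Refs.~\cite{CVF,CF}. Numerical examples use the parameters of
Ref.~\cite{source} in its reduced units: $q=6$, $J=0.5$, $J_\sigma=0.03$,
$v_{\rm HB}=0.5$. The LLCP was reported at $P\simeq0.85$, $T\simeq0.035$.

At constant pressure $V_0$ decouples from $\sigma$ and $\eta$. The Gibbs
free energy per molecule is $g=g_0(T,P)-k_BT\,\psi(K,L)$, with
\begin{equation}
\psi\equiv\lim_{\ell\to\infty}\frac1N
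\ln\Big[\frac1{|\Omega|}\sum_{\eta}Z(\eta)\Big],\qquad
Z(\eta)\equiv\sum_\sigma e^{KN_{\rm HB}+LN_{\rm coop}},
\end{equation}
\begin{equation}
K\equiv\frac{J_{\rm eff}}{k_BT},\qquad L\equiv\frac{J_\sigma}{k_BT},
\qquad J_{\rm eff}\equiv J-Pv_{\rm HB}.
\end{equation}
The background $g_0$ does not involve the arms and plays no further role.
The finite-size functions are convex and uniformly Lipschitz, so the
limit exists along a subsequence, and our results hold for any such
subsequence. The HB contributions to the volume and entropy per molecule
are
\begin{equation}\label{vs}
v=v_{\rm HB}\psi_K,\qquad s/k_B=\psi-K\psi_K-L\psi_L,
\end{equation}
where subscripts on $\psi$ denote derivatives. We consider
$P\leq P_0\equiv J/v_{\rm HB}$, so that $K\geq0$.

For two arms $a,b$ we define
\begin{equation}
G(a,b)\equiv\frac{q\langle\delta_{\sigma_a\sigma_b}\rangle-1}{q-1},
\qquad
M^2\equiv\limsup_{|a-b|\to\infty}\ \limsup_{\ell\to\infty}G(a,b).
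\end{equation}
The liquid is \emph{ordered} if $M>0$. We also use
\begin{equation}\label{fofd}
f_o\equiv\frac{zK}2+15L,\qquad
f_d\equiv\ln Y+\frac z2\ln\frac{e^K+q-1}{q},\qquad
p\equiv\frac{e^K}{e^K+q-1},
\end{equation}
where $Y(L)$ is the partition function of the six arms of an isolated
molecule.

\section{Analytical method}

\emph{Random clusters.}
Given $\eta$, the arms form a Potts ferromagnet. Its \emph{links} are the
15 pairs in each molecule, with coupling $L$, and the facing pairs on
allowed edges, with coupling $K$. We use its Fortuin-Kasteleyn
representation \cite{Grimmett}, which also underlies the cluster
algorithm for the model \cite{Mazza}. Each link is open or closed, each
open cluster carries an independent uniform value, and $G(a,b)$ is the
probability that $a$ and $b$ are connected. Given all other links, a link
of coupling $X$ is closed with probability
\begin{equation}\label{closed}
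e^{-X}\ \text{ if its ends are otherwise connected},\qquad
\frac{q}{e^X+q-1}\ \text{ if they are not}.
\end{equation}
Moreover,
\begin{equation}\label{FK}
Z(\eta)=e^{Nf_o}\,\mathbb E[q^k],
\end{equation}
where $k$ is the number of clusters and, under $\mathbb E$, links are
closed independently with probability $e^{-X}$.

\emph{Chessboard estimate.}
Consider a plane that bisects a layer of edges. For fixed $\eta$ on these
edges, the kernel $\exp(K\eta_{ij}\delta_{\sigma\sigma'})$ is positive
semidefinite. Hence the joint distribution of $(\sigma,\eta)$ is
reflection positive, and the chessboard estimate applies \cite{FILS}.
Tile the lattice with $n$ equal cubic blocks, an even number along each
axis. For events $\mathcal A_j$ in distinct blocks,
\begin{equation}\label{chess}
\Pr\Big(\bigcap_j\mathcal A_j\Big)\leq\prod_j\Pr(\mathcal A_j^*)^{1/n},
\end{equation}
where $\mathcal A^*$ is the event that the reflected copy of $\mathcal A$
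occurs in every block.

\emph{Counting clusters by their corners.}
Partition the arms of each molecule into classes, and declare some edges
active. An active edge joins the classes of its two arms. Let the degree
$d_B$ be the number of active edges at class $B$. The number of connected
clusters of classes satisfies
\begin{equation}\label{corner}
k\leq\sum_Bw(d_B)+3\ell^2,\qquad
w(d)\equiv\begin{cases}2^{-d},&d\leq3,\\0,&d\geq4.\end{cases}
\end{equation}
To see this, deactivate the $3\ell^2$ edges that cross the periodic
boundaries. This does not decrease $k$, and it increases $\sum w$ by at
most $3\ell^2$. For each of the eight vectors
$\mathbf u=(\pm1,\pm1,\pm1)$, every cluster has a class whose position
$\mathbf r$ maximizes $\mathbf u\cdot\mathbf r$. That class has no active
edge in the three lattice directions selected by $\mathbf u$. A class of
degree $d$ has this property for at most $8w(d)$ vectors, which gives
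Eq.~(\ref{corner}).

In particular, any network has at most $3\ell^2$ components. We also note
that $w(z-j)\leq j/4$ for $0\leq j\leq z$.

\emph{Connectivity of the network.}
We call the system \emph{$\varepsilon$-uniform} if
$Z(\eta)\leq e^{\varepsilon N}Z(\eta')$ for all $\eta,\eta'\in\Omega$. A
\emph{boundary edge} of a set of molecules is an edge with exactly one end
in the set. The following lemmas are proved in the Appendices.

\medskip\noindent
\textbf{Lemma 1.} \emph{There are absolute constants
$\varepsilon_0,\delta_0>0$, and a function $r(R)$ that tends to zero as
$R\to\infty$, with the following property. Let the system be
$\varepsilon_0$-uniform. Let a random set of allowed edges be marked, in
such a way that any $n$ given edges are all marked with probability at
most $\delta_0^n$. Then any two $R\times R$ squares of molecules in the
same lattice plane, with $R<\ell$, are joined by a path of unmarked
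allowed edges with probability at least $1-r(R)$.}

\medskip\noindent
\textbf{Lemma 2.} \emph{For each $\gamma>0$ there is $c>0$ such that, for
large $\ell$, all but a fraction $e^{-cN}$ of the networks have the
following property. Every set of molecules with at most $cN$ allowed
boundary edges has at most $\gamma N$ boundary edges in total.}

\section{Results and discussion}

\subsection{A transition on every isobar}

\noindent
\textbf{Result 1.} \emph{There is an absolute constant $A$ such that the
following holds for $z=4$ or $6$ and all $q\geq2$. Let
$E(P)\equiv\min(J_\sigma,J_{\rm eff})$. Then $G$ decays exponentially if
$k_BT\geq9E(P)$, and $M>0$ if $k_BT\leq E(P)/(A+\ln q)$.}
\medskip

For the first claim, Eq.~(\ref{closed}) shows that the open links are
dominated by independent links, open with probability $1-e^{-X}$. If
$K\leq1/9$, we merge the arms of each molecule and obtain a graph of
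degree 6. If $L\leq1/9$, we merge all pairs of facing arms and obtain a
graph of degree 10. In both cases the expected number of open
self-avoiding paths from a site decays exponentially with their length,
because $9(1-e^{-1/9})<1$.

For the second claim, we have $qe^{-K},qe^{-L}\leq e^{-A}$. There are at
most $18N$ links, and closing one adds at most one cluster. By
Eq.~(\ref{FK}),
\begin{equation}
1\leq Z(\eta)e^{-Nf_o}\leq q^{3\ell^2}(1+e^{-A})^{18N}.
\end{equation}
The system is thus $\varepsilon_0$-uniform for large $A$ and $\ell$.

Choose a root arm in each molecule. The roots at the ends of an allowed
edge are joined through that edge by a path of at most three links, and
different edges use disjoint sets of links. Mark the edge if one of its
links is closed. By Eq.~(\ref{closed}), $n$ given edges are all marked
with probability at most $(3e^{-A})^n$, so Lemma 1 applies for large $A$.
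Fix $R$ with $r(R)\leq1/2$. For two coplanar squares at any distance, the
sum of $G$ over their $R^4$ pairs of roots is at least $1/2$. Hence
$M^2\geq1/(2R^4)$, which completes the proof.

The ordered region contains the low-temperature end of every isobar with
$P<P_0$, where all allowed HBs form. This is the LDL. The region with
$M=0$ contains the high-temperature liquid and the whole isobar $P=P_0$.
Any path between the two regions, at $T>0$, crosses a point where
long-range order sets in. The LDL therefore cannot be reached by going
around a critical point.

For $z=6$ we can say more.

\medskip\noindent
\textbf{Result 2.} \emph{Let $z=6$ and $q\geq2$. There is a positive,
continuous, nonincreasing function $T_c(P)$ on $P<P_0$, which tends to
zero as $P\to P_0$, such that $M>0$ for $T<T_c(P)$. For $T>T_c(P)$ the
Gibbs state of the arms is unique and its truncated correlations decay
exponentially. For the parameters of Ref.~\cite{source},
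$0.03\leq T_c(P)\leq0.27$ at all $P\leq0.7$.}
\medskip

The lattice symmetries act transitively on the arms and preserve the
couplings, and along an isobar both couplings are proportional to $1/T$.
For such systems Duminil-Copin, Raoufi and Tassion proved the following
\cite{DRT}. Above the percolation temperature $T_c$, the center of a ball
with wired boundary is connected to the boundary with a probability that
is exponentially small in the radius. By the standard monotone coupling,
the same bound controls the influence of any boundary condition
\cite{Grimmett}. This gives uniqueness and exponential decay.

Below $T_c$ the free measure also percolates, since it dominates the wired
measure at any higher temperature. Let $\theta>0$ be the density of its
unique infinite cluster. The Fortuin-Kasteleyn-Ginibre inequality gives
$M\geq\theta$ \cite{Grimmett}. Monotonicity in $K$ and $L$ gives, for
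$P<P'<P_0$,
\begin{equation}
\frac{J_{\rm eff}(P')}{J_{\rm eff}(P)}\,T_c(P)\leq T_c(P')\leq T_c(P).
\end{equation}
Together with Result 1, this proves everything except $T_c\geq0.03$.

At $T=0.03$ and $P\leq0.7$ we have $L=1$ and $K\geq5$. Given all other
links, those of one molecule dominate those of an isolated molecule. Let
$\pi$ be a partition of the six arms, with $|\pi|$ classes and $n(\pi)$
pairs within classes. In an isolated molecule, the clusters equal $\pi$
with probability at most $q^{|\pi|-1}x^{15-n(\pi)}$, where $x=e^{-L}$.
The probability that the six arms are not all connected is thus at most
\begin{equation}
36x^5+90x^8+600x^9+2160x^{11}+4860x^{12}+9720x^{13}+19440x^{14}
+7776x^{15},
\end{equation}
which is below $0.454$ at $x=1/e$. By Eq.~(\ref{closed}), each
intermolecular link is open with conditional probability above $0.96$.

The system therefore dominates independent site-bond percolation with
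probabilities $0.546$ and $0.96$. This percolates if site percolation at
the product $0.546\times0.96>1/2$ does \cite{Hammersley}. The site
threshold of the cubic lattice is below $1/2$ \cite{CR}, which completes
the proof.

Thus, for $z=6$, the arms show neither coexistence nor criticality above
$T_c(P)$. The isobars with $P\leq0.7$, described as supercritical in
Ref.~\cite{source}, cross $T_c(P)$ inside the simulated range
$0.02\leq T\leq1$.

\subsection{Why the line can appear to end}

Let $N_*$ be the number of allowed edges whose two arms are not connected
by the other open links. Only these edges can fail to be HBs. By
Eq.~(\ref{closed}), each does so with conditional probability
$(1-1/q)\,q/(e^K+q-1)=1-p$. We obtain the exact identity
\begin{equation}\label{identity}
\frac{zN}2-\langle N_{\rm HB}\rangle=(1-p)\langle N_*\rangle .
\end{equation}
Since $0\leq N_*\leq zN/2$, any jump of $v$ obeys, for all $q$ and both
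values of $z$,
\begin{equation}\label{dv}
\Delta v\leq\Delta v_{\max}\equiv
\frac z2\,v_{\rm HB}\,\frac{q-1}{e^{J_{\rm eff}/k_BT}+q-1}.
\end{equation}

For $z=4$ and $T=0.035$, the bound is about $0.37$ at $P=0.85$,
$4\times10^{-3}$ at $P=0.5$, and $3\times10^{-6}$ at $P=0$. The density
step must therefore fade as $P$ decreases, as observed in
Ref.~\cite{source}, whether or not the transition ends. The next result
shows that it can fade while the latent heat stays finite.

\subsection{First-order transition along the whole line}

Let $\Delta\equiv f_o-f_d$. From now on, $o(1)$ denotes a quantity that
vanishes when $\ell\to\infty$ and then $q\to\infty$, uniformly in
$K,L\geq0$.

\medskip\noindent
\textbf{Result 3.} \emph{There are $q_0$ and positive numbers
$\varepsilon_q\to0$ such that the following holds for $z=4$ or $6$ and
$q\geq q_0$. For all $K,L\geq0$,}
\begin{equation}\label{free}
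\max(f_o,f_d)\leq\psi\leq\max(f_o,f_d)+\varepsilon_q .
\end{equation}
\emph{Every isobar with $P<P_0$, and more generally every continuous path
from $\Delta<-1$ to $\Delta>1$, contains a point where both $s$ and $v$
are discontinuous. At this point $|\Delta|\leq90\varepsilon_q$, and}
\begin{equation}\label{jumps}
s_{\rm HDL}-s_{\rm LDL}\geq\frac{k_B\ln q}{25},\qquad
v_{\rm LDL}-v_{\rm HDL}=[1-o(1)]\,\Delta v_{\max}.
\end{equation}

The proof has five steps.

\emph{1. Most molecules are of two kinds.}
Fix $\eta$. Group the arms of each molecule into classes of equal value,
and take the HBs as active edges. We call these data a \emph{pattern}. Six
arms have 203 partitions, so there are at most $C^N$ patterns, with
$C=203\times2^3$. A molecule is \emph{perfect} if it has one class and $z$
HBs. It is \emph{loose} if all its classes have degree at most one and it
has no HB with a perfect molecule. Otherwise it is \emph{exceptional}. An
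allowed edge from a perfect molecule always leads to a perfect or an
exceptional one.

Let $W\equiv\max(e^{f_o},e^{f_d})$. Then $Z(\eta)\geq W^N$. Indeed,
$e^{Nf_o}$ is the weight of a constant configuration. For $f_d$, expand
$e^{K\delta}=1+(e^K-1)\delta$ on the allowed edges. Each intermolecular
link removes at most one random cluster, so it costs at most a factor
$1/q$.

At most $q^k$ configurations share a pattern with $k$ clusters. Before
using Eq.~(\ref{corner}), we delete every class of degree one that is
bonded to a perfect molecule. This leaves $k$ unchanged. A perfect
molecule that loses $j$ bonds contributes $w(z-j)\leq j/4$, which we
charge to the deleted classes. Each of these then counts $1/4$ instead of
$1/2$. The total weight of a pattern is therefore at most
\begin{equation}\label{pattern}
q^{3\ell^2}\prod_iW_i\,q^{-j_i/4},\qquad
W_i\equiv q^{\sum_Bw(d_B)}\,e^{Kd_i/2+Ln_i}.
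\end{equation}
Here $d_i$, $n_i$ and $j_i$ count the HBs, the equal pairs and the deleted
classes of molecule $i$, and $B$ runs over its original classes.

Each of the four numbers
\[
e^{zK/2+15L},\qquad q^{6-z/2}e^{zK/2},\qquad qe^{15L},\qquad q^6
\]
is at most $W$. Put $x=d_i/z$, $y=n_i/15$ and $\mu=\min(x,y)$. Their
geometric mean with weights $\mu$, $x-\mu$, $y-\mu$, $1-x-y+\mu$ has the
same dependence on $K$ and $L$ as $W_i$. Comparing the powers of $q$ gives
$W_i\leq q^{-D}W$, with
\begin{equation}
D\equiv\sum_Bh_B+\Big(\frac z2-1\Big)\mu,\qquad
h_B\equiv\frac{(|B|-1)(6-|B|)}6+1-\frac{d_B}2-w(d_B).
\end{equation}
For $|B|\leq5$ the values of $h_B$ are
\[
\begin{array}{c|ccccc}
 &d_B\leq1&d_B=2&d_B=3&d_B=4&d_B=5\\ \hline
|B|=1&0&&&&\\
|B|=2&2/3&5/12&&&\\
|B|=3&1&3/4&3/8&&\\
|B|=4&1&3/4&3/8&0&\\
|B|=5&2/3&5/12&1/24&-1/3&-5/6
\end{array}
\]
There are three cases.
\begin{itemize}
\item All classes have size at most 4. Then $D\geq0$. A class of degree 2
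or 3 gives $D\geq3/8$, and one of degree 4 gives $D\geq\mu\geq2/5$.
\item One class has size 5. The last term of $D$ is at least $2/3$ if
$d_B=3$ or 4, and it is $4/3$ if $d_B=5$. Hence $D\geq1/3$ for every
$d_B$.
\item There is a single class. Then $D=1-d_i/z-w(d_i)$, which is zero for
$d_i=0$ or $z$ and at least $1/8$ otherwise.
\end{itemize}
An exceptional molecule is not perfect, and it has either a class of
degree at least two or $j_i\geq1$. Thus every molecule contributes at most
$W$ to Eq.~(\ref{pattern}), and every exceptional one at most $q^{-1/8}W$.
It follows that
\begin{equation}\label{exc}
\Pr(\text{at least $tN$ exceptional molecules}\mid\eta)
\leq q^{3\ell^2}C^Nq^{-tN/8}.
\end{equation}

\emph{2. Free energy.}
Take $t=16\ln C/\ln q=o(1)$. Then Eq.~(\ref{exc}) tends to zero as
$\ell\to\infty$. Up to a factor 2, we may restrict $Z(\eta)$ to patterns
with fewer than $tN$ exceptional molecules. We choose their positions,
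their partitions and their HBs in $e^{o(1)N}$ ways. The perfect molecules
form a union of components of the network with the exceptional ones
removed. There are at most $6tN+3\ell^2$ such components, so this choice
also costs $e^{o(1)N}$.

A perfect molecule has $W_i=e^{f_o}$. A loose molecule with partition
$\pi$ has $W_i=q^{|\pi|}e^{Ln(\pi)}(e^K/q)^{d_i/2}$. We sum without
restriction over the partitions of the loose molecules and the HBs between
them. The result per loose molecule is at most
\begin{equation}
(1+e^K/q)^{z/2}\sum_\pi q^{|\pi|}e^{Ln(\pi)}=e^{f_d}\,[1+O(1/q)].
\end{equation}
The equality holds because $Y$ is the same sum with $q^{|\pi|}$ replaced
by $q(q-1)\cdots(q-|\pi|+1)$. Hence
$W^N\leq Z(\eta)\leq W^Ne^{\varepsilon_qN}$ for large $\ell$ and every
$\eta$, with $\varepsilon_q\to0$. This proves Eq.~(\ref{free}) and shows
that the system is $\varepsilon_q$-uniform.

\emph{3. The two kinds do not mix.}
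Mark the allowed edges that have exactly one perfect end. The other end is
exceptional. Whether a molecule is exceptional is decided within the
$5\times5\times5$ block centered on it. Among any $n$ molecules, at least
$n/125$ are centers of a common tiling by such blocks. By
Eqs.~(\ref{chess}) and (\ref{exc}), the latter with $t=1/125$, all $n$ are
exceptional with probability at most $(2Cq^{-1/1000})^n$ for large $q$ and
$\ell$. If $n$ given edges are marked, their exceptional ends can be
chosen in $2^n$ ways and include at least $n/6$ distinct molecules.
Therefore Lemma 1 applies for large $q$.

With probability tending to one, only $o(1)N$ edges are marked. The
networks excluded in Lemma 2 have probability at most
$e^{(\varepsilon_q-c)N}$. We apply that lemma to the set of perfect
molecules and use the lattice symmetry. A given edge, allowed or not, then
has exactly one perfect end with probability $o(1)$.

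For fixed $R$, a square thus contains both perfect and imperfect molecules
with probability $o(1)$. Two molecules joined by unmarked allowed edges
are both perfect or both imperfect. By Lemma 1, two molecules in a lattice
plane differ in this respect with probability at most $r(R)+o(1)$. Any two
molecules share lattice planes with a third one, and $R$ is arbitrary. The
fraction $\rho$ of perfect molecules therefore satisfies
\begin{equation}\label{gap}
\langle\rho(1-\rho)\rangle=o(1).
\end{equation}

\emph{4. Coexistence.}
The number of missing HBs and missing equal pairs per molecule lies
between $(1-\rho)/2$ and $18(1-\rho)$. At a point where the convex
function $\psi$ is differentiable, this number converges in probability to
\[
u\equiv(z/2-\psi_K)+(15-\psi_L).
\]
We call such a point an LDL point if $u<1/4$, and an HDL point otherwise.
By Eq.~(\ref{gap}), $\langle1-\rho\rangle=o(1)$ at LDL points and
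$\langle\rho\rangle=o(1)$ at HDL points. Points of differentiability are
dense, so the closures of these two sets cover the quadrant $K,L\geq0$.

Let $a\equiv qe^{15L}/Y$ be the probability that an isolated molecule has
six equal arms. Then
\begin{equation}\label{Delta}
e^\Delta=q^{z/2-1}\,a\,p^{z/2}.
\end{equation}
The derivative $(\partial_K+\partial_L)\Delta$ is at most 18 and at least
$(z/2)(1-p)+1-a\geq1-ap^{z/2}$. It is thus at least $1/2$ wherever
$\Delta\leq0$. Since $e^{f_d}$ is at least $qe^{15L}$ and at least
$q^{6-z/2}e^{zK/2}$, we also have, for large $q$,
\begin{equation}\label{large}
\Delta\geq-1\quad\Longrightarrow\quad\min(K,L)\geq(\ln q)/6 .
\end{equation}

The function $\phi\equiv\psi-f_o$ is convex, has derivative $-u$ along
$(1,1)$, and lies between $\max(0,-\Delta)$ and
$\max(0,-\Delta)+\varepsilon_q$. Suppose that an LDL point has
$\Delta\leq-90\varepsilon_q$. Increasing both $K$ and $L$ by
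$5\varepsilon_q$ lowers $\phi$ by at least $3\varepsilon_q/2$, whereas
convexity permits at most $5\varepsilon_q/4$. Suppose that an HDL point
has $\Delta\geq90\varepsilon_q$. Decreasing both couplings by
$5\varepsilon_q$, which Eq.~(\ref{large}) allows, raises $\phi$ by at most
$\varepsilon_q$, whereas convexity requires at least $5\varepsilon_q/4$.
Both cases are impossible.

A path from $\Delta<-1$ to $\Delta>1$ therefore starts in one closure and
ends in the other. Being connected, it contains a point of both, and there
$|\Delta|\leq90\varepsilon_q$. Every isobar with $P<P_0$ contains such a
path, because $\Delta$ runs from $-6\ln q$ to $(z/2-1)\ln q$ on cooling.

\emph{5. The jumps.}
We approach the common point through HDL points and through LDL points. At
the HDL points, Eqs.~(\ref{vs}) and (\ref{large}) give
\[
s/k_B=\phi+K(z/2-\psi_K)+L(15-\psi_L)\geq(\ln q)/24 .
\]
At the LDL points, we use that $s/k_B$ is at most the Gibbs entropy per
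molecule of $\sigma$ given $\eta$. This is at most
$\ln C+\langle k\rangle N^{-1}\ln q$, and $k\leq6(1-\rho)N+3\ell^2$ by
Eq.~(\ref{corner}). Hence $s/k_B=o(1)\ln q$, which gives the entropy jump.

For the volume we use Eq.~(\ref{identity}). Every allowed edge of a loose
molecule is counted in $N_*$. Otherwise it would be an HB, and the other
path joining its arms would leave the same class through a second HB. At
HDL points almost all molecules are loose, so
$\langle N_*\rangle=[1-o(1)]zN/2$.

At the LDL points almost all molecules are perfect. Given $\sigma$, a link
between equal arms is closed with probability at most $q^{-1/6}$. The
number $N'$ of molecules with some closed link thus has mean $o(1)N$. At
most $3N'$ of the edges counted in $N_*$ are closed. The others, $N_b$ in
number, are bridges of the open graph, and removing them leaves at least
$N_b$ clusters. We apply Eq.~(\ref{corner}) with the intramolecular open
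clusters as classes, and use $w(z-j)\leq j/4$. This gives
\[
N_b\leq6N'+N_b/2+3\ell^2 .
\]
Hence $\langle N_*\rangle=o(1)N$, and Eq.~(\ref{identity}) gives the
volume jump. This completes the proof.

\medskip
Up to a bounded term,
$f_d=\max(6\ln q,\ \ln q+15L)+(z/2)\max(0,\ K-\ln q)$. To leading order
the coexistence line is therefore
\begin{equation}
k_BT\ln q\simeq\min\Big\{\frac{15J_\sigma}{6-z/2},\
\frac{15J_\sigma+zJ_{\rm eff}/2}{6},\ \frac{zJ_{\rm eff}}2\Big\}.
\end{equation}
The transition temperature is independent of $P$ at low pressure, and it
decreases to zero as $P\to P_0$. On the low-pressure branch the enthalpy
jumps by a finite amount, while the volume jump is exponentially small.
These are the features that Ref.~\cite{source} reports for its locus of
strong maxima. At large $q$ they all occur on a first-order line with no
critical end point.

\section{Conclusions}

In the 3D many-body water model, the cold LDL has long-range order at
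every pressure below $J/v_{\rm HB}$. This holds for the simulated value
$q=6$, with or without the four-bond constraint. A phase diagram in which
HDL and LDL merge through a supercritical region \cite{source,CF} is
therefore not that of the infinite system. For large $q$ the LLPT exists
and is first order at all these pressures, and the LDL has the lower
entropy and the larger volume.

Some questions remain open at $q=6$. Our $q_0$ is very large, and we have
not proved that the transition is first order at $q=6$. We expect that it
is, because for $z=6$ and $L\to\infty$ the model becomes the cubic
six-state Potts model, whose transition is numerically first order
\cite{BBD}. The constant $A$ is also large, so for $z=4$ the
identification of the ordering line with the simulated strong maxima is an
interpretation. We have not excluded an additional transition, with its
own critical point, inside the ordered phase or, for $z=4$, inside the
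disordered one. Measuring $M$ and the enthalpy histogram at low pressure
would test our interpretation.

These conclusions concern the model. Real liquid water has no permutation
symmetry of bonding states, and our results are not evidence against its
LLCP. They show that the model must be modified if its LDL is to be
continuously connected to the ordinary liquid.

\appendix

\section{Proof of Lemma 1}

\emph{Forbidden edges.}
For $z=6$ there are none, so let $z=4$. The number $|\Omega|$ is a
coefficient of $Q\equiv\prod_{\langle ij\rangle}(x_i+x_j)$, namely that of
$\prod_ix_i^{r_i}$ with $r_i=2$ on even sites and $r_i=4$ on odd sites.
Gurvits' inequality \cite{Gurvits} applies to any product of linear forms
with nonnegative coefficients. For degree 6 in each variable, it bounds
this coefficient from below by
\[
\prod_i\binom{6}{r_i}\Big(\frac{r_i}6\Big)^{r_i}
\Big(1-\frac{r_i}6\Big)^{6-r_i}\ \inf_{x>0}\frac{Q}{\prod_ix_i^{r_i}} .
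\]
Each factor of the product is $80/243$. The infimum is at least
$(27/4)^N$, because $x+y\geq3\,(xy^2/4)^{1/3}$. Hence
$|\Omega|\geq(20/9)^N$, and each network has probability at most
$(0.45\,e^{\varepsilon_0})^N$.

We use Eq.~(\ref{chess}) with one molecule per block. Suppose that one
edge of a molecule is prescribed to be forbidden. After all reflections,
the remaining forbidden edges form a perfect matching of a 5-regular
bipartite graph on $N$ sites. By Bregman's theorem there are at most
$120^{N/10}$ such matchings \cite{Bregman}. If two edges are prescribed,
the reflections determine the network. Three are impossible.

Take $\varepsilon_0=10^{-4}$. The factors for one and two prescribed edges
are
\[
0.45\times120^{1/10}e^{\varepsilon_0}<0.528^{1/2},\qquad
0.45\,e^{\varepsilon_0}<0.528 .
\]
Each edge has two ends, so $n$ given edges are all forbidden with
probability at most $0.528^n$. We combine this with the hypothesis on the
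marks, using $\min(x,y)\leq x^{0.995}y^{0.005}$, and obtain
\begin{equation}\label{joint}
\Pr(\text{$n$ given edges forbidden, $n'$ given edges marked})
\leq\zeta^n\delta_1^{n'},
\end{equation}
with $\zeta\equiv0.53$ and $\delta_1\equiv\delta_0^{0.005}$.

\emph{Contours.}
Suppose that the two squares, which lie in a horizontal plane, are not
joined. Let $S$ be the set of all molecules that can be reached from the
first square by unmarked allowed edges. Every boundary edge of $S$ is
forbidden or marked.

The duals of the boundary edges in the plane decompose into simple cycles.
One of them is crossed an odd number of times by a lattice path between
the squares. It either surrounds one of the squares or winds around the
periodic plane. In both cases it has length $n\geq R$ and passes within
distance $n$ of the center of a square.

We identify each step of this cycle with the edge $e$ that it crosses.
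Nine edges are associated with $e$: itself, its two neighbors along the
cycle, and the six other edges of the vertical plaquettes above and below
it. We call $e$ \emph{clean} if none of the nine is marked.

Let $e$ be clean. Then $e$ and its two neighbors along the cycle are
forbidden. Every plaquette contains an even number of boundary edges, so
each of the two vertical plaquettes contains a further forbidden edge. If
the cycle turns next to $e$, the molecule on the inner side of the turn
has two forbidden edges in the plane, and hence no vertical one. There are
four cases.
\begin{itemize}
\item No turn. We record only $e$, with weight $\zeta$.
\item One turn. We record $e$ and one further forbidden edge in each
plaquette. Each of these is either parallel to $e$, or vertical at the end
of $e$ outside the turn. They cannot both be vertical. The three remaining
choices have total weight $3\zeta^3$.
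\item Two opposite turns. Neither end of $e$ has a vertical forbidden
edge. We record $e$ and both parallel edges, with weight $\zeta^3$.
\item Two equal turns. One molecule would have three forbidden edges, so
the weight is zero.
\end{itemize}
No edge is recorded twice, since a vertical edge recorded twice would also
give a molecule three forbidden edges.

For each edge that is not clean, we record one marked edge among its nine.
A marked edge is recorded at most four times. Each such step therefore has
weight at most $\kappa\equiv9\delta_1^{1/4}$.

We sum Eq.~(\ref{joint}) over all records and over the sequence of
straight, left and right moves. For a given first step, the result is at
most ${\rm tr}\,(\mathsf T+\kappa\mathsf J)^n$, where $\mathsf J$ is the
matrix of ones and
\begin{equation}
\mathsf T\equiv\begin{pmatrix}
\zeta&3\zeta^3&3\zeta^3\\
3\zeta^3&0&\zeta^3\\
3\zeta^3&\zeta^3&0
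\end{pmatrix}.
\end{equation}
The spectral radius of $\mathsf T$ is below one if
$(1-\zeta)(1-\zeta^3)>18\zeta^6$. At $\zeta=0.53$ the left side exceeds
$0.400$ and the right side is below $0.399$. For small $\delta_0$, the
spectral radius $\lambda$ of $\mathsf T+\kappa\mathsf J$ is thus also
below one. There are $O(n^2)$ first steps, and the lemma follows with
$r(R)={\rm const}\times\sum_{n\geq R}n^2\lambda^n$.

\section{Proof of Lemma 2}

The case $z=6$ is trivial. For $z=4$ we use a surface-to-volume argument
in the spirit of Burton and Keane \cite{BK}. We pack the lattice with
$\lfloor\ell/b\rfloor^3$ disjoint cubes of side $b$.

A plaquette is \emph{flippable} if its allowed edges are exactly two
opposite ones. Exchanging them with the other two gives another network. A
flippable plaquette inside a cube is \emph{separating} if its two allowed
edges lie in different components of the network restricted to the cube.
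It is \emph{cutting} if they form the whole allowed boundary, within the
cube, of some set of molecules. Flipping a separating plaquette makes it
cutting.

The plaquettes fall into 12 families, each made of plaquettes with no
common site. Suppose that a cube has $m$ cutting plaquettes of one family.
Delete their $2m$ allowed edges, and let $k$ be the number of components
left in the cube. The $m$ associated sets are unions of these components.
Their allowed boundaries are disjoint and nonempty, so their indicator
functions are linearly independent modulo 2. Hence $k\geq m$.

Consider a component that avoids the surface of the cube. Each of its
molecules keeps at least three edges. For $\mathbf u=(\pm1,\pm1,\pm1)$, a
molecule of the component that maximizes $\mathbf u\cdot\mathbf r$ keeps
exactly three, and their directions determine $\mathbf u$. The component
thus contains at least eight of the $4m$ molecules that lost an edge.
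Therefore $m\leq k\leq m/2+6b^2$, which gives $m\leq12b^2$.

Now draw $\eta$ uniformly, and condition on it up to flips of the
plaquettes of this family inside the cubes. The flips are independent and
fair. The numbers of separating plaquettes of the family in different
cubes are then independent and at most $b^3$. Their means are at most
those of the numbers of cutting plaquettes, hence at most $12b^2$. We
apply Hoeffding's inequality to each family. Except for a fraction
$e^{-c_bN}$ of the networks, with $c_b>0$, there are at most $288N/b$
separating plaquettes in total.

Let $S$ have at most $cN$ allowed boundary edges. Consider a boundary edge
$ij$ with both ends in the interior of a cube that contains no allowed
boundary edge. It is forbidden, and each of $i$ and $j$ has only one other
forbidden edge. Among the four plaquettes that contain $ij$, there is thus
one whose sides $ii'$ and $jj'$ are both allowed. Then $i'j'$ is also a
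boundary edge, so it is forbidden, and the plaquette is separating.

Each separating plaquette accounts for at most two such edges. At most
$36N/b+18b\ell^2$ edges have an end that is not interior to a cube. At
most $3b^3cN$ edges lie in cubes that contain an allowed boundary edge.
The number of boundary edges of $S$ is therefore at most
\[
612N/b+18b\ell^2+3b^3cN .
\]
Choosing first $b$ large and then $c\leq c_b$ small proves the lemma.

\end{document}
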